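\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm,bbm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\Lp}[1]{\mathrm{L}^{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\i}{\mathrm{i}}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\begin{document}
\title{The individual ergodic theorem for mean bounded operators on noncommutative $\Lp p$ spaces}
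\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hong, Liao and Wang conjectured in \cite{HLW} that the ergodic averages of a positive invertible operator on a noncommutative $\Lp p$ space, with positive inverse, converge bilaterally almost uniformly as soon as they are bounded in norm. We show that the answer depends on the trace. For every $1<p<\infty$, this convergence holds if the trace is finite, and it can fail if the trace is infinite, even for an operator of the form $x\mapsto UxU^*$. The weak type maximal inequality can fail in both cases. In its place we construct the exceptional projection as a join of supports, whose size is counted as in Pautrat and Wang's proof of Ke Li's lemma.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Individual ergodic theory asks whether the time averages of an evolution converge at almost every point. Consider a von Neumann algebra $\M$ with a normal semifinite faithful trace $\tau$, an exponent $1<p<\infty$, and a bounded invertible operator $T$ on $\Lp p(\M)$. The time averages are
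\[A_n=\frac1{2n+1}\sum_{k=-n}^nT^k .\]
Since $\M$ has no points, almost everywhere convergence is replaced by the conclusion of Egorov's theorem. A sequence $(x_n)_n$ converges to $x$ \emph{bilaterally almost uniformly} (b.a.u.) if for every $\epsilon>0$ there is a projection $e\in\M$ with $\tau(1-e)\leq\epsilon$ and $\|e(x_n-x)e\|_\infty\to0$. It converges \emph{almost uniformly} (a.u.) if one can even have $\|(x_n-x)e\|_\infty\to0$.

We call $T$ an \emph{order automorphism} if $T$ and $T^{-1}$ are positive, and we call it \emph{mean bounded} if
\[K:=\sup_n\|A_n\|_{\Lp p\to\Lp p}<\infty .\]
Mean boundedness is necessary for the averages to converge in norm. When $\M$ is commutative, Mart\'in-Reyes and de la Torre \cite{MT} proved that for order automorphisms it also suffices for the maximal inequality and for almost everywhere convergence. The reason is that $T$ is a weighted shift along each orbit, and mean boundedness is Muckenhoupt's condition on the weight.

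In the noncommutative case, maximal inequalities are known for positive contractions of both $\Lp1$ and $\Lp\infty$ \cite{Yeadon,JX}, for order automorphisms with $\sup_{k\in\mathbb Z}\|T^k\|<\infty$ \cite{HLW}, for several classes of Lamperti operators \cite{HRW} and, by the recent preprint \cite{Akc}, for all positive contractions of a single $\Lp p(\M)$. In all these results the powers of $T$ are uniformly bounded. The weighted martingale inequalities of \cite{GJOW} concern weights which commute with the algebra. Hong, Liao and Wang made the following conjecture \cite[Conjecture 6.14]{HLW} which, to our knowledge, has remained open.
\begin{quote}
\emph{If $T$ is a mean bounded order automorphism of $\Lp p(\M)$, then for every $x\in\Lp p(\M)$ the averages $A_nx$ converge b.a.u.\ to the ergodic projection $Px$. If $p\geq2$ they converge a.u.}
\end{quote}

We prove that the b.a.u.\ statement is true whenever $\tau(1)<\infty$ (Theorem~\ref{theo_finite}). We also prove that both statements are false for semifinite traces, for every $p$ to which they apply (Theorem~\ref{theo_counter}). The counterexample shows in addition that the weak type $(p,p)$ maximal inequality can fail for a finite trace, so the positive result is not a consequence of such an inequality. We do not decide whether the a.u.\ statement holds for finite traces.
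\smallskip

The tool which replaces the maximal inequality comes from quantum hypothesis testing. Ke Li \cite{KeLi} separates two noncommuting densities by the projection onto a span of truncated eigenvectors. Pautrat and Wang \cite{PW} recognized this projection as a support, and estimated it in an arbitrary von Neumann algebra by counting. They cut the densities into spectral levels and express an $\Lp1$ norm as the trace of a spectral projection. They then use that the left support of a product $\pi_1\pi_2$ of projections is equivalent to a subprojection of $\pi_2$, whatever the position of $\pi_1$.

Let us explain with matrices why this helps. Suppose that positive matrices $y_n$ are bounded by $\lambda$ after compression to the complement of a projection $\pi$, and that we want a similar bound for $cy_nc^*$. If the weight $c$ does not commute with $\pi$, then removing $\pi$ is useless. We can remove the range of $c\pi$ instead, and its dimension is at most the rank of $\pi$ however large $c$ is. It then remains to remove the large eigenvalues of $cc^*$, which are counted by an $\Lp p$ norm. Our exceptional projection has the form
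\begin{equation}\label{eq_join}
\bigvee_{k\geq0}\Big(\ell(c_k\pi_k)\vee\ind_{(\gamma_k,\infty)}(c_kc_k^*)\Big),
\end{equation}
where $\ell$ is the left support and $k$ runs over geometric levels. The unitary part of $c_k$, which is what prevents a comparison of operators, has no effect on the count.
\medskip

Section~\ref{sec:prelim} collects the facts we need about order automorphisms. Section~\ref{sec:finite} contains the theorem for finite traces. Section~\ref{sec:counter} gives the counterexample and compares the two situations.

\section{Noncommutative $\Lp p$ spaces and order automorphisms}
\label{sec:prelim}

We refer to \cite{Takesaki,FK} for the basic theory. We write $q$ for the exponent conjugate to $p$, $e^\perp$ for $1-e$, and $\Lp0(\M)$ for the algebra of $\tau$-measurable operators. The left support $\ell(x)$ of $x\in\Lp0(\M)$ is the projection onto the closure of its range. By polar decomposition $\ell(x)$ and $\ell(x^*)$ are equivalent, so they have the same trace. The trace of a join of projections is at most the sum of their traces. Every $x\in\Lp p(\M)$ is a combination, with coefficients $\pm1,\pm\i$, of four positive elements of norm at most $\|x\|_p$. If $\tau$ is finite, an injective element of $\Lp0(\M)$ is invertible in $\Lp0(\M)$.

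Here is the counting step of \cite{PW} in the form that we shall use.

\begin{lemm}\label{lemm_support}
Let $c\in\Lp0(\M)$, let $\pi$ be a projection and let $\gamma>0$. The projection $s=\ell(c\pi)\vee\ind_{(\gamma,\infty)}(cc^*)$ satisfies
\[\tau(s)\leq\tau(\pi)+\tau\big(\ind_{(\gamma,\infty)}(cc^*)\big).\]
If $y\geq0$ and $\pi^\perp y\pi^\perp\leq\lambda$, then $s^\perp cyc^*s^\perp\leq\gamma\lambda$.
\end{lemm}

\begin{proof}
The projection $\ell(c\pi)$ is equivalent to $\ell(\pi c^*)\leq\pi$. Moreover $s^\perp c=s^\perp c\pi^\perp$, so that $s^\perp cyc^*s^\perp\leq\lambda s^\perp cc^*s^\perp\leq\gamma\lambda$.
\end{proof}

We will quote two classical results. The first is Yeadon's inequality \cite{Yeadon} (see also \cite[Lemma 1.2]{JX}). If $\Psi$ is a positive contraction of $\M$ with $\tau\circ\Psi\leq\tau$, then for $y\in\Lp1(\M)_+$ and $\lambda>0$ there is a projection $\pi$ with $\tau(\pi)\leq\tau(y)/\lambda$ and $\pi^\perp\big(\frac1{n+1}\sum_{k=0}^n\Psi^ky\big)\pi^\perp\leq\lambda$ for all $n$.

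The second is the dyadic form of the reverse H\"older inequality \cite{CF}. Let $I_0$ be an interval of $2^\nu$ integers, let $\D$ be the set of its dyadic subintervals, and denote by $\av{\cdot}_I$ the average over $I$. If $v:I_0\to(0,\infty)$ satisfies $\av v_I\av{v^{1-q}}_I^{p-1}\leq\kappa^p$ for all $I\in\D$, then
\begin{equation}\label{eq_RH}
\av{v^\theta}_I\leq C\av v_I^\theta\qquad(I\in\D),
\end{equation}
where $\theta>1$ and $C$ depend only on $p$ and $\kappa$.
\smallskip

We next describe order automorphisms when the trace is finite. By Kadison's theorems \cite{Kadison1,Kadison2}, a unital order automorphism $\Theta$ of $\M$ is a Jordan $*$-automorphism, and is the direct sum of a $*$-isomorphism and a $*$-anti-isomorphism between central summands. It therefore preserves the centre, the functional calculus and the products $aba$, and it extends to $\Lp0(\M)$ continuously in measure. Also $\tau\circ\Theta$ is a faithful normal trace, so it equals $\tau(\rho\,\cdot)$ for a central, positive and injective $\rho$. If $\Theta$ fixes the centre pointwise then $\rho=1$.

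\begin{lemm}\label{lemm_structure}
Let $\tau$ be finite and let $T$ be an order automorphism of $\Lp p(\M)$. For each $t\in\mathbb Z$ there are a Jordan $*$-automorphism $\Theta_t$, with $\tau\circ\Theta_t=\tau(\rho_t\,\cdot)$, and a positive invertible $w_t\in\M$ such that, for $y\in\Lp p(\M)_+$,
\begin{equation}\label{eq_structure}
T^ty=\Theta_t\big(\rho_t^{-1/p}w_tyw_t\big)\qquad \|T^ty\|_p=\|w_tyw_t\|_p .
\end{equation}
There is an automorphism $S$ of the centre such that $T^t(zy)=S^t(z)T^ty$ and $\Theta_t(z)=S^t(z)$ for central $z$.
\end{lemm}

\begin{proof}
Let $h=T^t1$. The map $T^t$ sends the order interval $[0,1]$ onto $[0,h]=h^{1/2}[0,1]h^{1/2}$. Since $T^t\M$ is dense in $\Lp p(\M)$, the operator $h$ is injective. Thus $\Theta_t=h^{-1/2}T^t(\cdot)h^{-1/2}$ is a unital order automorphism of $\M$. Put $w_t=\rho_t^{1/2p}\Theta_t^{-1}(h^{1/2})$. Then \eqref{eq_structure} holds on $\M_+$, and on $\Lp p(\M)_+$ by continuity in measure. Applying the second identity to the spectral projections of $w_t$ gives $\|T^{-t}\|^{-1}\leq w_t^2\leq\|T^t\|$. The first identity gives $T^t(zy)=\Theta_t(z)T^ty$ for central $z$. If $S$ is the restriction of $\Theta_1$ to the centre, it follows that $\Theta_t(z)=S^t(z)$.
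\end{proof}

Finally we reduce convergence to a maximal estimate which is much weaker than a weak type inequality:
\begin{equation}\label{eq_M}\tag{M}
\parbox{0.85\textwidth}{for every $\epsilon>0$ there is $C<\infty$ such that each $x\in\Lp p(\M)_+$ admits a projection $e$ with $\tau(e^\perp)\leq\epsilon$ and $\sup_n\|e(A_nx)e\|_\infty\leq C\|x\|_p$.}
\end{equation}
As the powers of $T$ may be unbounded, we pass through Abel means and Karamata's Tauberian argument, as in the commutative work \cite{Emilion}.

\begin{lemm}\label{lemm_banach}
Let $T$ be a mean bounded order automorphism. Then $\Lp p(\M)=\ker(1-T)\oplus\overline{\ran}(1-T)$, and $A_nx\to Px$ in norm, where $P$ is the projection onto the first summand. If $\tau$ is finite and \eqref{eq_M} holds, then $A_nx\to Px$ b.a.u.\ for every $x\in\Lp p(\M)$.
\end{lemm}

\begin{proof}
Positivity gives $\|T^k\|=O(k)$, so $R_\eta=(1-\eta)\sum_{k\geq0}\eta^kT^k$ is defined for $0<\eta<1$. For $x\geq0$,
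\begin{equation}\label{eq_abel}
0\leq R_\eta x\leq\sum_{n\geq0}(1-\eta)^2\eta^n(2n+1)\,A_nx,
\end{equation}
and the coefficients have sum $1+\eta$. Hence the $R_\eta$ are uniformly bounded. They satisfy
\[\eta(1-T)R_\eta=(1-\eta)(1-R_\eta).\]
Therefore $R_\eta\to0$ strongly on $\overline{\ran}(1-T)$ as $\eta\to1$. The same identity shows that a weak cluster point of $R_\eta x$ is fixed by $T$ and differs from $x$ by an element of $\overline{\ran}(1-T)$. By reflexivity this proves the decomposition, and $R_\eta x\to Px$ in norm.

Suppose now that $(a_k)_k$ is a positive sequence in $\Lp p(\M)$ or in $\M$, and that $(1-\eta)\sum_k\eta^ka_k\to a$ in the norm of that space. For a function $Q$ on $[0,1]$ put
\[X_n(Q)=\frac1n\sum_{k\geq0}\mathrm e^{-k/n}Q(\mathrm e^{-k/n})\,a_k .\]
Then $X_n(Q)\to a\int_0^1Q$ for every polynomial $Q$. Let $\chi(u)=u^{-1}\ind_{[1/\mathrm e,1]}(u)$, which has integral $1$, and take polynomials $Q_-\leq\chi\leq Q_+$ with $\int_0^1(Q_+-Q_-)$ arbitrarily small. Since $0\leq X_n(\chi)-X_n(Q_-)\leq X_n(Q_+-Q_-)$, we get
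\begin{equation}\label{eq_tauber}
X_n(\chi)=\frac1n\sum_{k=0}^na_k\to a\quad\mbox{in norm.}
\end{equation}
The operator $T^{-1}$ has the same averages $A_n$ and the same projection $P$ as $T$. Taking $a_k=T^{\pm k}x$ with $x\geq0$ therefore proves norm convergence.

Assume \eqref{eq_M}. By \eqref{eq_abel} and the decomposition into positive parts, for each $\epsilon$ there is $C_\epsilon$ such that every $y\in\Lp p(\M)$ admits a projection $e$ with $\tau(e^\perp)\leq\epsilon$ and $\sup_\eta\|e(R_\eta y)e\|_\infty\leq C_\epsilon\|y\|_p$. Fix $x\geq0$ and $\epsilon>0$. For $j\geq1$ write $x=Px+(1-T)y_j+x_j$ with $C_{\epsilon2^{-j}}\|x_j\|_p\leq1/j$. Then
\[R_\eta x-Px=\frac{1-\eta}\eta\,(y_j-R_\eta y_j)+R_\eta x_j .\]
By taking a meet of countably many projections we find $e$, with $\tau(e^\perp)\leq4\epsilon$, such that for every $j$
\[\sup_\eta\|e(R_\eta x_j)e\|_\infty\leq1/j\qquad \sup_\eta\|e(y_j-R_\eta y_j)e\|_\infty<\infty\qquad\sup_n\|e(A_nx)e\|_\infty<\infty .\]
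Then $a_k=e(T^kx)e$ belongs to $\M_+$ and has norm $O(k)$, and the Abel means of $(a_k)_k$ converge in $\M$ to $e(Px)e$. We conclude by \eqref{eq_tauber} and the same argument for $T^{-1}$.
\end{proof}

\section{The result for finite traces and its proof}
\label{sec:finite}

We can now state the positive half of the answer.

\begin{theo}\label{theo_finite}
Let $\M$ be a von Neumann algebra with a finite normal faithful trace, let $1<p<\infty$, and let $T$ be a mean bounded order automorphism of $\Lp p(\M)$. Then \eqref{eq_M} holds, and $A_nx\to Px$ b.a.u.\ for every $x\in\Lp p(\M)$.
\end{theo}

\begin{rema}
No separability or complete positivity is assumed. If $\tau(1)=1$ and the automorphism $S$ of Lemma~\ref{lemm_structure} is aperiodic, the proof gives a constant in \eqref{eq_M} that depends only on $p$, $K$ and $\epsilon$.
\end{rema}

By Lemma~\ref{lemm_banach} only \eqref{eq_M} has to be proved. The main step is a Muckenhoupt theorem for noncommuting weights, in which a fixed proportion of the algebra may be discarded at each site.

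Let $\R$ be a von Neumann algebra with a normal faithful trace $\tr$ such that $\tr(1)=1$. Let $I_0$ and $\D$ be as in section~\ref{sec:prelim}, and let $(w_t)_{t\in I_0}$ be positive invertible elements of $\R$. For a family $f=(f_t)_{t\in I_0}$ in $\Lp p(\R)_+$ and $0<\beta<1$, define the scalar function
\[\MM_\beta f(t)=\inf\Big\{\max_{t\in J\in\D}\big\|e\,w_t\av f_Jw_t\,e\big\|_\infty\ :\ e\in\R\mbox{ a projection},\ \tr(e^\perp)\leq\beta\Big\}.\]

\begin{lemm}\label{lemm_dyadic}
Assume that for all $I\in\D$ and all positive families $f$,
\begin{equation}\label{eq_Ap}
\sum_{t\in I}\|w_t\av f_Iw_t\|_p^p\leq\kappa^p\sum_{t\in I}\|w_tf_tw_t\|_p^p .
\end{equation}
Then $\sum_t\MM_\beta f(t)^p\leq C\sum_t\|w_tf_tw_t\|_p^p$, where $C$ depends only on $p$, $\kappa$ and $\beta$.
\end{lemm}

\begin{proof}
We begin by extracting scalar weights from $w$, as in the theory of matrix weights \cite{Goldberg}. For $I\in\D$ put
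\[\omega_I=\av{w^2}_I\qquad g_I(t)=\|w_t\omega_I^{-1}w_t\|_p\qquad \tilde g_I(t)=\|w_t^{-1}\omega_Iw_t^{-1}\|_q .\]
We claim that there are $\theta>1$ and $C$, depending only on $p$ and $\kappa$, such that
\begin{equation}\label{eq_g}
\av{g_I^{\theta p}}_I\leq C\qquad\av{\tilde g_I^{\theta q}}_I\leq C .
\end{equation}
The inverse is operator convex, so $\omega_I^{-1}\leq\av{w^{-2}}_I$. Hence \eqref{eq_Ap} with $f_t=w_t^{-2}$ gives $\av{g_I^p}_I\leq\kappa^p$; here we use $\|1\|_p=1$. Next let $v=g_I^p$, and apply \eqref{eq_Ap} on any $J\in\D$ to $f_t=v(t)^{1-q}\omega_I^{-1}$. This gives $\av v_J\av{v^{1-q}}_J^{p-1}\leq\kappa^p$, so \eqref{eq_RH} yields the first bound in \eqref{eq_g}.

For the second bound, note that \eqref{eq_Ap} bounds the map $(x_t)_t\mapsto(w_t\av{w^{-1}xw^{-1}}_Iw_t)_t$ on the positive cone of $\ell^p(I;\Lp p(\R))$. The adjoint map is $(y_t)_t\mapsto(w_t^{-1}\av{wyw}_Iw_t^{-1})_t$, and it obeys the same bound on the positive cone of $\ell^q(I;\Lp q(\R))$. Thus \eqref{eq_Ap} also holds with $(w^{-1},q)$ in place of $(w,p)$. Taking $y_t=1$ gives $\av{\tilde g_I^q}_I\leq\kappa^q$, and we conclude as before.
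\smallskip

Put $\xi_t=\|w_tf_tw_t\|_p$. Let $r$ be an exponent such that $r<\theta p$ and such that its conjugate satisfies $r'\leq\theta q$. These exponents fill a neighbourhood of $p$. We show that for $\lambda>0$ the set $F=\{t:\MM_\beta f(t)>\lambda\}$ satisfies
\begin{equation}\label{eq_weak}
|F|\leq C(p,\kappa,\beta,r)\,\lambda^{-r}\sum_t\xi_t^r .
\end{equation}
Fix $a$ with $1/(\theta p)<a<1/r$. Put $\gamma_k=\gamma2^{ka}$ and $\lambda_k=\lambda/\gamma_k$, where $\gamma>0$ will be chosen at the end. Until then, $C$ denotes constants depending only on $p,\kappa,r,a$.

The levels are defined by the density of $F$. For $k\geq0$ let $\I_k$ be the set of maximal $I\in\D$ with $|F\cap I|\geq2^{-k}|I|$, and let $\I_{-1}=\emptyset$. The members of $\I_k$ are disjoint, they cover $F$, and their total length is at most $2^k|F|$. Let $\J_k$ be the set of $J\in\D$ which lie in a member of $\I_k$ and in no member of $\I_{k-1}$. Every $J\in\D$ which meets $F$ belongs to some $\J_k$, and
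\begin{equation}\label{eq_density}
|F\cap J|\leq2^{1-k}|J|\qquad(J\in\J_k).
\end{equation}
Moreover, if $J\subset J'\subset I$ with $J\in\J_k$, $J'\in\D$ and $I\in\I_k$, then $J'\in\J_k$.

Fix $k$ and $I\in\I_k$, and put $y_t=\omega_I^{1/2}f_t\,\omega_I^{1/2}$ for $t\in I$. We apply Cuculescu's construction \cite{Cuculescu} to $y$. Starting from $J=I$ and going down through the dyadic $J\subset I$, define
\[\pi_J=\ind_{(\lambda_k,\infty)}\big(e_J\av y_Je_J\big)\qquad\mbox{where}\qquad e_J=1-\sum_{J\subsetneq J'\subset I}\pi_{J'} .\]
For a fixed $t$, the projections $\pi_J$ with $J\ni t$ are orthogonal. The compression of $\av y_J$ by $e_J-\pi_J$ is at most $\lambda_k$. Also $\lambda_k\tr(\pi_J)\leq\tr(\pi_J\av y_J)$, so that by H\"older's inequality
\begin{equation}\label{eq_cuc}
\lambda_k\sum_{J\subset I}|J|\tr(\pi_J)\leq\sum_{t\in I}\tr(y_t)=\sum_{t\in I}\tr\big(w_tf_tw_t\cdot w_t^{-1}\omega_Iw_t^{-1}\big)\leq\sum_{t\in I}\xi_t\,\tilde g_I(t).
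\end{equation}
For $t\in F\cap I$ let
\[\pi_{k,t}=\sum_{t\in J\in\J_k}\pi_J\qquad c_{k,t}=w_t\omega_I^{-1/2}.\]
If $t\in J\in\J_k$, then $\pi_{k,t}^\perp\leq e_J-\pi_J$, by the property stated after \eqref{eq_density}. For these $J$ we thus have
\begin{equation}\label{eq_transport}
\pi_{k,t}^\perp\av y_J\pi_{k,t}^\perp\leq\lambda_k\qquad c_{k,t}\av y_Jc_{k,t}^*=w_t\av f_Jw_t .
\end{equation}

We now sum over $I\in\I_k$. From \eqref{eq_density}, \eqref{eq_cuc} and \eqref{eq_g},
\begin{align*}
\sum_{t\in F}\tr(\pi_{k,t})&\leq\frac{2^{1-k}}{\lambda_k}\sum_{I\in\I_k}\sum_{t\in I}\xi_t\,\tilde g_I(t)\\
&\leq\frac{C2^{-k}}{\lambda_k}\,\|\xi\|_r\,(2^k|F|)^{1/r'}
=\frac{C\gamma}\lambda\,2^{-k(1/r-a)}\,\|\xi\|_r\,|F|^{1/r'} .
\end{align*}
For $I\in\I_k$, H\"older's inequality and \eqref{eq_g} also give
\[\sum_{t\in F\cap I}g_I(t)^p\leq C|I|^{1/\theta}|F\cap I|^{1-1/\theta}\leq C2^{k/\theta}|F\cap I| .\]
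Since $\|c_{k,t}c_{k,t}^*\|_p=g_I(t)$, Chebyshev's inequality yields
\[\sum_{t\in F}\tr\big(\ind_{(\gamma_k,\infty)}(c_{k,t}c_{k,t}^*)\big)\leq C\gamma^{-p}\,2^{-k(ap-1/\theta)}|F| .\]
Both bounds are summable in $k$, by the choice of $a$.

For $t\in F$ let $s_t$ be the projection \eqref{eq_join} formed with $c_{k,t}$ and $\pi_{k,t}$. By \eqref{eq_transport} and Lemma~\ref{lemm_support}, we have $s_t^\perp w_t\av f_Jw_ts_t^\perp\leq\lambda$ for every $J\in\D$ containing $t$. As $t\in F$, this forces $\tr(s_t)>\beta$. Lemma~\ref{lemm_support} and the two bounds above then give
\[\beta|F|\leq\sum_{t\in F}\tr(s_t)\leq\frac{C\gamma}\lambda\|\xi\|_r|F|^{1/r'}+C\gamma^{-p}|F| .\]
Choosing $\gamma$ with $C\gamma^{-p}=\beta/2$ proves \eqref{eq_weak}.
\smallskip

We finish by Marcinkiewicz's argument. Take admissible exponents $r_0<p<r_1$. Write $f=f'+f''$, where $f'_t=f_t$ if $\xi_t>\lambda$ and $f'_t=0$ otherwise. Taking the meet of two projections shows that $\MM_\beta f\leq\MM_{\beta/2}f'+\MM_{\beta/2}f''$. Hence
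\[|\{\MM_\beta f>2\lambda\}|\leq C\lambda^{-r_0}\sum_{\xi_t>\lambda}\xi_t^{r_0}+C\lambda^{-r_1}\sum_{\xi_t\leq\lambda}\xi_t^{r_1},\]
where $C$ now depends on $\beta$ too. Integrating against $\lambda^{p-1}\,\mathrm d\lambda$ proves the lemma.
\end{proof}

We return to $T$, with the notation of Lemma~\ref{lemm_structure}. Split the identity as $1=z^{(\infty)}+\sum_{d\geq1}z^{(d)}$, with $S$-invariant central projections such that $S^d$ is the identity under $z^{(d)}$ and $S$ is aperiodic under $z^{(\infty)}$. Aperiodicity means that, for every $m$, every nonzero central projection $z\leq z^{(\infty)}$ dominates a nonzero central projection $z'$ with $z',Sz',\ldots,S^mz'$ pairwise orthogonal. Each summand is invariant under $T$, and the summands with large $d$ have small total trace and can be put in $e^\perp$. It therefore suffices to prove \eqref{eq_M} on each summand, where we normalize the trace so that $\tau(1)=1$.

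\paragraph{The aperiodic part.}
Fix $x\in\Lp p(\M)_+$ and $N\geq1$. Let $z$ be a maximal central projection such that $z\,S^tz=0$ for $1\leq t\leq N$. Then
\begin{equation}\label{eq_tower}
\bigvee_{|t|\leq N}S^tz=1\qquad\sum_{|t|\leq N}S^tz\leq2\qquad\sum_{|t|\leq2N}S^tz\leq4 .
\end{equation}
The equality follows from maximality and aperiodicity. The inequalities hold because any $N+1$ consecutive translates of $z$ are orthogonal.

Choose an even $\nu$ with $2^\nu\geq12N$. Consider the two intervals
\[I_0=\{-2^{\nu-1},\ldots,2^{\nu-1}-1\}\qquad I_0'=I_0+(2^\nu-1)/3,\]
with their dyadic systems $\D$ and $\D'$. Both contain $[-2N,2N]$. For $2\leq k\leq\nu$, the cuts of $\D$ at scale $2^k$ are at distance at least $(2^k-1)/3\geq2^k/4$ from those of $\D'$. If $|t|\leq N$ and $n\leq N$, take the least $k$ with $2^k\geq4(2n+1)$. Then $[t-n,t+n]$ cannot be cut by both systems at that scale, so
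\begin{equation}\label{eq_third}
[t-n,t+n]\subset J\quad\mbox{for some }J\in\D\cup\D'\mbox{ with }|J|\leq8(2n+1).
\end{equation}

By exhaustion, write $z=\sum_iz_i$ as a countable sum of nonzero central projections with two properties. For each $i$, the projections $S^tz_i$, $|t|\leq2^\nu$, are pairwise orthogonal. There are numbers $m_{i,t}>0$ with $m_{i,t}z_i\leq\rho_tz_i\leq2m_{i,t}z_i$ for $|t|\leq N$.

Fix $i$, and let $\R=z_i\M$ and $\tr=\tau/\tau(z_i)$. The weights $z_iw_t$ satisfy \eqref{eq_Ap} with $\kappa=2K$ on both systems. Indeed, for $I\in\D\cup\D'$ and $f_u\in\Lp p(\R)_+$, positivity gives
\[A_{|I|-1}\Big(\sum_{u\in I}T^uf_u\Big)\geq\frac12\sum_{t\in I}T^t\av f_I .\]
The terms of each sum have orthogonal central supports, so \eqref{eq_Ap} follows from \eqref{eq_structure}.

Now take $f_u=T^{-u}(x\,S^uz_i)$ for $|u|\leq2N$, and $f_u=0$ otherwise. For $|t|\leq N$, $n\leq N$ and $J$ as in \eqref{eq_third},
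\begin{equation}\label{eq_dom}
(A_nx)\,S^tz_i=T^t\Big(\frac1{2n+1}\sum_{|u-t|\leq n}f_u\Big)\leq8\,m_{i,t}^{-1/p}\,\Theta_t\big(w_t\av f_Jw_t\big).
\end{equation}
Let $\mu_{i,t}$ be the larger of the two values of $\MM_\beta f(t)$, computed with $\D$ and with $\D'$. Lemma~\ref{lemm_dyadic}, \eqref{eq_structure} and \eqref{eq_tower} give, with norms taken for $\tau$,
\begin{equation}\label{eq_mu}
\sum_i\sum_{|t|\leq N}\tau(z_i)\,\mu_{i,t}^p\leq C\sum_i\sum_{|u|\leq2N}\|x\,S^uz_i\|_p^p\leq4C\|x\|_p^p,
\end{equation}
where $C=C(p,K,\beta)$.

Let $\lambda>0$. For $|t|\leq N$ we choose a projection $s_{i,t}\leq z_i$ as follows.
\begin{itemize}
\item If $\mu_{i,t}<\lambda m_{i,t}^{1/p}$, choose $s_{i,t}$ with $\tau(s_{i,t})\leq2\beta\tau(z_i)$, such that the compression of $w_t\av f_Jw_t$ by $z_i-s_{i,t}$ is at most $\lambda m_{i,t}^{1/p}$ for all $J\in\D\cup\D'$ containing $t$. Then $\tau(\Theta_ts_{i,t})\leq4\beta\,\tau(S^tz_i)$.
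\item Otherwise let $s_{i,t}=z_i$. Then $\tau(\Theta_ts_{i,t})\leq2m_{i,t}\tau(z_i)\leq2\lambda^{-p}\tau(z_i)\mu_{i,t}^p$.
\end{itemize}
Define $e_N^\perp=\bigvee_{i,t}\Theta_t(s_{i,t})$. By \eqref{eq_tower} and \eqref{eq_mu}, $\tau(e_N^\perp)\leq8\beta+8C\lambda^{-p}\|x\|_p^p$. By \eqref{eq_dom}, and because the central projections $S^tz_i$ cover the identity, $e_N(A_nx)e_N\leq8\lambda$ for $n\leq N$. Given $0<\epsilon<1$, take $\beta=\epsilon/32$ and let $\lambda$ be a large enough multiple of $\|x\|_p$. We obtain
\[\tau(e_N^\perp)\leq\epsilon/2\qquad\|(A_nx)^{1/2}e_N\|_\infty^2\leq C'\|x\|_p\quad(n\leq N),\]
with $C'=C'(p,K,\epsilon)$.

We let $N\to\infty$ as in \cite{Yeadon}. Let $b$ be a weak$^*$ cluster point of $(e_N)_N$. Then $0\leq b\leq1$ and $\tau(1-b)\leq\epsilon/2$. Closed balls of $\M$ are weakly closed in $\Lp2(\M)$, so $\|(A_nx)^{1/2}b\|_\infty^2\leq C'\|x\|_p$ for all $n$. The projection $e=\ind_{[1/2,1]}(b)$ then satisfies $\tau(e^\perp)\leq\epsilon$ and $\|e(A_nx)e\|_\infty\leq4C'\|x\|_p$. This is \eqref{eq_M}.

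\paragraph{The periodic parts.}
Suppose that $S^d$ is the identity, and let $A_n'$ be the averages of $T^d$. For $x\geq0$ we have
\[A_n'x\leq d\,A_{nd}x\qquad A_nx\leq\sum_{j=0}^{d-1}A_n'T^jx .\]
So $T^d$ is mean bounded, and \eqref{eq_M} for $T^d$ implies \eqref{eq_M} for $T$. We may thus assume that $S$ is the identity, in which case every $\rho_t$ equals $1$.

By \eqref{eq_structure}, $T^t1=\Theta_t(w_t^2)$ and $T^{-t}1=w_t^{-2}$. Hence $\tau(\log T^t1)+\tau(\log T^{-t}1)=0$, and concavity of the logarithm gives $\tau(\log A_n1)\geq0$. Let $h=P1$, the norm limit of $A_n1$. Then $\tau(\log(h+\delta))\geq0$ for every $\delta>0$, which forces $h$ to be injective. The same argument for $T^*$ gives an injective $g\in\Lp q(\M)_+$ with $T^*g=g$.

Since $Th=h$, the formula $\Psi(y)=h^{-1/2}T(h^{1/2}yh^{1/2})h^{-1/2}$ defines a unital order automorphism of $\M$. It fixes the centre, so it is a $\tau$-preserving Jordan automorphism. The formula remains valid on $\Lp0(\M)$, by continuity in measure, if $T$ is extended by \eqref{eq_structure}. The injective operator $D=h^{1/2}gh^{1/2}\in\Lp1(\M)$ satisfies
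\[\tau(D\Psi(y))=\tau(Dy)=\tau(\Psi(D)\Psi(y))\qquad(y\in\M),\]
so that $\Psi(D)=D$. With $c=h^{1/2}D^{-1/2}$ we get $T(cyc^*)=c\Psi(y)c^*$.

For $x\in\Lp p(\M)_+$, the element $y=c^{-1}x(c^*)^{-1}$ has trace $\tau(gx)\leq\|g\|_q\|x\|_p$. Yeadon's inequality for $\Psi$ and $\Psi^{-1}$ gives a projection $\pi$ with $\tau(\pi)\leq\epsilon/2$, such that the compression of $\frac1{2n+1}\sum_{|k|\leq n}\Psi^ky$ by $\pi^\perp$ is at most $8\epsilon^{-1}\|g\|_q\|x\|_p$ for all $n$. Choose $\gamma$, independently of $x$, with $\tau(\ind_{(\gamma,\infty)}(cc^*))\leq\epsilon/2$. Lemma~\ref{lemm_support} now gives \eqref{eq_M}, and Theorem~\ref{theo_finite} is proved.\qed

\section{A counterexample and comparison of the finite and infinite cases}
\label{sec:counter}

The proof above discards a proportion $\beta$ of the algebra at every site. We now show that this loss cannot be avoided, and that it destroys convergence when the trace is infinite. We say that the averages have \emph{weak type $(p,p)$} if there is $C$ such that every $x\in\Lp p(\M)_+$ and $\lambda>0$ admit a projection $e$ with $\tau(e^\perp)\leq C\lambda^{-p}\|x\|_p^p$ and $\sup_n\|e(A_nx)e\|_\infty\leq\lambda$.

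\begin{theo}\label{theo_counter}
Let $1<p<\infty$. There are a countable product $\M$ of matrix algebras and an invertible $U\in\M$ such that $Tx=UxU^*$ has the following properties.
\begin{enumerate}
\item For every normal semifinite faithful trace on $\M$, finite or not, $T$ is a mean bounded order automorphism of $\Lp p(\M)$ whose averages do not have weak type $(p,p)$.
\item For a suitable infinite trace $\tau$ there is $x\in\Lp p(\M)_+$ such that $\sup_n\|e(A_nx)e\|_\infty=\infty$ for every projection $e$ with $\tau(e^\perp)<\infty$. In particular $(A_nx)_n$ converges neither b.a.u.\ nor a.u.
\end{enumerate}
\end{theo}

Several ingredients are borrowed. The matrices $U$ are lacunary multipliers of a conditional basis, a device used for instance in \cite{BC}. The basis is a dyadic version of Babenko's \cite{Babenko}, spread over long blocks in the spirit of \cite{DKK}. Testing corner truncations on a flat rank-one matrix goes back to \cite{JX05}; see also \cite{HR}. That the Muckenhoupt condition can lose its usual consequences for operator weights was shown for martingale transforms in \cite{GPTV}.

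Fix $\alpha$ with $1/(2q)<\alpha<1/2$, so that $p(1-2\alpha)<1$. In the next lemma, norms are Schatten norms for the usual trace $\Tr$.

\begin{lemm}\label{lemm_matrix}
There is $C=C(\alpha)$ with the following property. For every $N=2^\nu$ with $\nu\geq1$, there are an invertible matrix $U$ and a unit vector $v$ such that $\|U^{\pm1}\|_\infty\leq C$, the averages of $x\mapsto UxU^*$ satisfy $\sup_n\|A_n\|_{p\to p}\leq C$, and every projection $e$ with $\Tr(e^\perp)\leq N/4$ satisfies
\begin{equation}\label{eq_lower}
\sup_n\|eA_n(vv^*)e\|_\infty\geq\frac{N^{2\alpha-1}}{192}.
\end{equation}
\end{lemm}

\begin{proof}
Let $L\geq\max(N^q,2^{10})$ be a power of $2$, and let $d=NL$. In $\mathbb C^d$, let $\E_l$ be the orthogonal projection onto the vectors which are constant on each of the $2^l$ dyadic intervals of generation $l$ in $\{1,\ldots,d\}$. Put $\Delta_0=\E_0$, $\Delta_l=\E_l-\E_{l-1}$ and
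\[B=\sum_{l}2^{-\alpha\max(\nu-l,0)}\Delta_l .\]
Then $\|B\|_\infty=1$ and $\|B^{-1}\|_\infty=N^\alpha$. For $k\geq0$ let $Q_k$ be the projection onto the coordinates $j>k$, which is zero if $k\geq d$. Define
\[G_k=BQ_kB^{-1}\qquad E_j=G_{j-1}-G_j\qquad U=\sum_{j=1}^d\mathrm e^{2\pi\i2^{-j}}E_j .\]
The $E_j$ are idempotents with sum $1$ and with $E_jE_{j'}=0$ for $j\neq j'$.

We first bound $G_k$. Let $l>l'$ and $\zeta\in\ran\Delta_{l'}$. The vector $Q_k\zeta$ is constant on every interval of generation $l-1$, with at most one exception $J$. As $\zeta$ is constant on the intervals of generation $l'$,
\[\|\Delta_lQ_k\zeta\|\leq\|\ind_J\zeta\|\leq2^{-(l-1-l')/2}\|\zeta\| .\]
Taking adjoints as well, $\|\Delta_lQ_k\Delta_{l'}\|_\infty\leq2^{(1-|l-l'|)/2}$ for all $l,l'$. Conjugation by $B$ multiplies this block by at most $2^{\alpha|l-l'|}$. Summing over the block diagonals $l-l'=m$ gives
\begin{equation}\label{eq_basis}
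\|G_k\|_\infty\leq\Lambda:=\sqrt2\sum_{m\in\mathbb Z}2^{-(1/2-\alpha)|m|}\qquad\|E_j\|_\infty\leq2\Lambda .
\end{equation}
In particular $\|U^{\pm1}-1\|_\infty\leq4\pi\Lambda$.

Next we show that
\begin{equation}\label{eq_diag}
\Big\|\sum_jE_jxE_j^*\Big\|_p\leq4\|x\|_p\qquad(x\geq0).
\end{equation}
The sum equals $B\diag(B^{-1}xB^{-1})B$, where $\diag$ keeps the diagonal of a matrix. Since $B^{-1}=\E_\nu^\perp+B^{-1}\E_\nu$, we have
\[B^{-1}xB^{-1}\leq2\,\E_\nu^\perp x\,\E_\nu^\perp+2y\qquad\mbox{with}\qquad y=\E_\nu B^{-1}xB^{-1}\E_\nu .\]
Let $u_1,\ldots,u_N$ be the normalized indicators of the intervals of generation $\nu$, which have length $L$. The diagonal of $y$ consists of the numbers $L^{-1}\langle u_i,yu_i\rangle$, each repeated $L$ times. Thus
\[\|\diag y\|_p\leq L^{-1/q}\|y\|_p\leq L^{-1/q}N^{2\alpha}\|x\|_p\leq\|x\|_p,\]
and \eqref{eq_diag} follows.

To prove mean boundedness, fix $n$ and choose $k$ with $2n+1\leq2^k<2(2n+1)$. Write $U^t=W_t+V_t$, where
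\[W_t=\sum_{j\leq k}\mathrm e^{2\pi\i t2^{-j}}E_j\qquad V_t=G_k+\sum_{j>k}\big(\mathrm e^{2\pi\i t2^{-j}}-1\big)E_j .\]
For $|t|\leq n$, \eqref{eq_basis} gives $\|V_t\|_\infty\leq\Lambda+2\pi\Lambda\leq8\Lambda$. The coefficients in $W_t$ are distinct characters of $\mathbb Z/2^k\mathbb Z$, so the sum of $W_txW_t^*$ over a full period is $2^k\sum_{j\leq k}E_jxE_j^*$. For $x\geq0$ we obtain
\[A_nx\leq4\sum_jE_jxE_j^*+\frac2{2n+1}\sum_{|t|\leq n}V_txV_t^* .\]
Hence $\|A_nx\|_p\leq(16+128\Lambda^2)\|x\|_p$, and a general $x$ costs a further factor $4$.

It remains to prove \eqref{eq_lower}. Let $v=d^{-1/2}(1,\ldots,1)$. Then $B^{-1}v=N^\alpha v$, so that
\begin{equation}\label{eq_steps}
\|E_jv\|\leq N^{\alpha-1/2}L^{-1/2}\qquad G_{(i-1)L}v-G_{iL}v=N^{\alpha-1/2}Bu_i .
\end{equation}
The projection $\Delta_\nu$ has rank $N/2$, and $B\E_\nu B\geq\Delta_\nu$. If $\Tr(e^\perp)\leq N/4$, then
\[\sum_{i=1}^N\|eBu_i\|^2=\Tr(eB\E_\nu B)\geq\Tr(e\Delta_\nu)\geq N/4 .\]
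So $\|eBu_i\|\geq1/2$ for some $i$. By \eqref{eq_steps} there is then a $k$ with $\|eG_kv\|\geq N^{\alpha-1/2}/4$.

For this $k$ let $\bar v=2^{-k}\sum_{t=0}^{2^k-1}U^tv$. The coefficient of $E_jv$ in $\bar v$ vanishes for $j\leq k$, and differs from $1$ by at most $\pi2^{k-j}$ for $j>k$. By \eqref{eq_steps},
\[\|\bar v-G_kv\|\leq\pi N^{\alpha-1/2}L^{-1/2}\leq N^{\alpha-1/2}/8 .\]
Thus $\|e\bar v\|\geq N^{\alpha-1/2}/8$. Finally, by the Cauchy--Schwarz inequality,
\[A_{2^k}(vv^*)\geq\frac13\,2^{-k}\sum_{t=0}^{2^k-1}(U^tv)(U^tv)^*\geq\frac13\,\bar v\bar v^*,\]
which gives \eqref{eq_lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_counter}]
For $\nu\geq1$ let $N_\nu=2^\nu$, and let $U_\nu$, $v_\nu$ and $d_\nu$ be given by Lemma~\ref{lemm_matrix}. Take $\M=\prod_\nu\mathcal B(\mathbb C^{d_\nu})$ and $U=(U_\nu)_\nu$. A normal semifinite faithful trace on $\M$ has the form $\sum_\nu a_\nu\Tr$ with $0<a_\nu<\infty$. The operator $T$ acts block by block, so it is a mean bounded order automorphism for every choice of $(a_\nu)_\nu$.

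Take $x=v_\nu v_\nu^*$ and $\lambda=N_\nu^{2\alpha-1}/200$. By \eqref{eq_lower}, a weak type inequality would give $N_\nu/4\leq200^pCN_\nu^{p(1-2\alpha)}$. This is false for large $\nu$, which proves the first assertion.

For the second, take
\[a_\nu=N_\nu^{-1}\qquad x=\big(\nu N_\nu^{1-2\alpha}\,v_\nu v_\nu^*\big)_\nu .\]
Then $\|x\|_p^p=\sum_\nu\nu^pN_\nu^{p(1-2\alpha)-1}<\infty$. If $e=(e_\nu)_\nu$ satisfies $\tau(e^\perp)<\infty$, then $\Tr(e_\nu^\perp)\leq N_\nu/4$ for all large $\nu$. For these $\nu$, \eqref{eq_lower} gives $\sup_n\|e(A_nx)e\|_\infty\geq\nu/192$, so the supremum is infinite.

Suppose that $\|e(A_nx-y)e\|_\infty\to0$ for some measurable $y$ and some $e$ with $\tau(e^\perp)<\infty$. Removing a further projection of finite trace makes the compressions of $y$ and of finitely many $A_nx$ bounded. The supremum above would then be finite, which is a contradiction.
\end{proof}

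The two theorems can now be compared. In Lemma~\ref{lemm_matrix}, the obstruction to the maximal inequality has rank of order $N$ in dimension $NL$. It is large compared with the rank of $vv^*$, but it is a vanishing proportion of the whole space. A finite trace only asks us to control that proportion, and this is what the count of supports in Lemma~\ref{lemm_dyadic} does. An infinite trace can give a fixed mass to each of infinitely many such obstructions. In the commutative case $\R=\mathbb C$ has no small nonzero projections, $\MM_\beta$ is the usual weighted maximal function, and the distinction disappears.

\end{document}
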